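# Sharp exponents in the generalised Gauss circle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagacé and Parnovski estimated the measure of $\mathbb Z^k\times\mathbb R^{d-k}$ inside a large ball with arbitrary centre, and asked for the optimal remainder when $k\ge (d+1)/2$. We improve their bound for every pair with $(d+1)/2\le k<d$. We determine the optimal exponent unless $2k-d\in\{2,3\}$, and the exact order for every large radius when $2k-d\ge5$. For $d\equiv1\pmod 4$ we also reduce the loss in the known lower bounds to a power of the logarithm, which is the correct shape.

## 1. Introduction

Let $k\ge2$ and $l\ge0$ be integers, and put
$$d=k+l,\qquad j=k-l=2k-d .$$
Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$. For $y\in\mathbb R^k$ put $G(y)=\omega_l(\rho^2-|y|^2)^{l/2}$ if $|y|<\rho$, and $G(y)=0$ otherwise. We study
$$R(\rho,x)=\sum_{\gamma\in\mathbb Z^k}G(x-\gamma)-\omega_d\rho^d,\qquad R^*(\rho)=\sup_{x\in\mathbb R^k}|R(\rho,x)|.$$
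The sum is the $l$-dimensional measure of $\mathbb Z^k\times\mathbb R^l$ inside the ball of radius $\rho$ centred at $(x,0)$. It is also a Riesz mean of order $l/2$ of the lattice point count in $\mathbb R^k$.

Throughout, $\rho$ is large, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. Implied constants never depend on $\rho$ or $x$.

### Previous results

The main theorem of Lagacé and Parnovski [LP] is
$$R^*(\rho)\ll\begin{cases}\rho^{(d-1)/2},& j\le0,\\ \rho^{(d-1)/2}\log\rho,& j=1,\\ \rho^{\,d-2k/(j+1)},& j\ge2.\end{cases}$$
They pose as an open problem the optimal bound for $j\ge1$. They also prove $R^*\gg\rho^{(d-1)/2}$ for $d\not\equiv1\pmod4$, and $R^*\gg\rho^{(d-1)/2-\varepsilon}$ for $d\equiv1\pmod 4$.

The following other results bear on the problem.

* For $x=0$ and $j\ge5$, Jarník [J] showed that $R$ is $O(\rho^{k-2})$ and $\Omega(\rho^{k-2})$. Novák extended these methods to weighted and shifted lattices; see [N]. This theory does not settle the range $1\le j\le4$.
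* For $x=0$ and $(k,l)=(4,0)$, Walfisz [Wal] proved $R\ll\rho^2(\log\rho)^{2/3}$.
* For recent work on the classical circle and sphere problems ($l=0$, $k=2,3$) see [Wan] and [BK]. Recent $\Omega$-results for their Riesz means are in [RSV].
* For $l=0$ and $d\equiv1\pmod4$, Parnovski and Sobolev [PS] proved $\int_{\mathbb T^k}|R|\,dx\gg\rho^{(d-1)/2-\varepsilon}$, and showed that at least a power of $\log\rho$ must be lost. The best lower bound I know, due to Konyagin, Skriganov and Sobolev [KSS], replaces $\rho^{-\varepsilon}$ by $\exp(-C(\log\log\rho)^4)$.

### New results

**Theorem 1.** Let $l\ge1$ and $\varepsilon>0$, and let $(\kappa,\lambda)$ be an exponent pair with $\kappa>0$.

* **(a)** If $j=1$, then $R^*\ll\rho^{(d-1)/2}(\log\rho)^{2/3}$.
* **(b)** If $j\in\{2,3\}$, $k\ge4$ and $2\lambda-\kappa\le(5-j)/2$, then $R^*\ll\rho^{(d-1)/2+\kappa+\varepsilon}$.
* **(c)** If $(k,l)=(3,1)$ and $2\lambda-\kappa\le1$, then $R^*\ll\rho^{3/2+\kappa/(2+4\kappa)+\varepsilon}$.
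* **(d)** If $j=4$, then $R^*\ll\rho^{k-2}(\log\rho)^{2/3}$.
* **(e)** If $j\ge5$, then $R^*\ll\rho^{k-2}$.

These cases cover all pairs with $(d+1)/2\le k<d$, and each improves [LP].

For $j=2$ in (b), the $A$-process applied to Bourgain's pair $(\frac{13}{84},\frac{55}{84})$ [B] gives the admissible pair $(\frac{13}{194},\frac{76}{97})$. For $j=3$ and for (c), apply the $B$-process to the pairs $(\frac{4742}{38463},\frac{35731}{51284})$ and $(\frac{18}{199},\frac{593}{796})$ of [TY, Lemma 1.1]. The segment joining the resulting pairs meets the line $2\lambda-\kappa=1$ at $\kappa=0.21783\ldots$.

**Theorem 2.** Let $l\ge0$. The following hold for every sufficiently large $\rho$.

* **(a)** If $k\ge5$, then $R^*(\rho)\gg\rho^{k-2}$.
* **(b)** If $d\equiv1\pmod4$, then
$$\int_{\mathbb T^k}|R(\rho,x)|\,dx\gg\rho^{(d-1)/2}(\log\rho)^{-2d-4}.$$

Part (b) holds for any lattice in place of $\mathbb Z^k$, with the main term divided by the covolume. Since $R$ has mean zero, the same bound holds for $\sup_xR$ and for $\sup_x(-R)$.

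Combining the two theorems with the bounds of [LP] gives the following.

**Corollary.** If $l\ge1$ and $j\notin\{2,3\}$, then
$$\lim_{\rho\to\infty}\frac{\log R^*(\rho)}{\log\rho}=\max\Big(\frac{d-1}2,\;k-2\Big).$$
If $j\ge5$, then $R^*(\rho)\asymp\rho^{k-2}$. The exponent pair conjecture implies the limit formula for $j=2,3$ as well.

| $(d,k)$ | upper bound in [LP] | Theorem 1 | lower bound for the exponent |
|---|---|---|---|
| $(3,2)$ | $\rho\log\rho$ | $\rho(\log\rho)^{2/3}$ | $1$ |
| $(4,3)$ | $\rho^2$ | $\rho^{1.5759}$ | $3/2$ |
| $(5,4)$ | $\rho^3$ | $\rho^{2.2179}$ | $2$ |
| $(6,4)$ | $\rho^{10/3}$ | $\rho^{2.5671}$ | $5/2$ |
| $(6,5)$ | $\rho^4$ | $\rho^3(\log\rho)^{2/3}$ | $3$ |
| $(7,6)$ | $\rho^5$ | $\rho^4$ | $4$ |

To my knowledge, Theorem 1(a)–(d), Theorem 2(a) for $l\ge1$, and Theorem 2(b) are new. Theorem 2(b) improves [KSS] even in the classical case $l=0$. Theorem 1(e) is Jarník's estimate made uniform in the centre, and I regard it as essentially classical. The optimal exponents for $j=2,3$, and the optimal logarithmic factors, remain undetermined.

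The proofs combine the circle method, as in Jarník's work, with one-dimensional exponential sums. As in Walfisz's theorem, the power $2/3$ comes from the Vinogradov–Korobov method.

## 2. Standard tools

Sums over an interval run over its integers. For (T1) and (T2) see [GK, Theorems 2.1 and 2.2, Lemma 3.6].

**(T1) Derivative tests.** If $f'$ is monotone and $\|f'\|\ge\delta$ on $I$, then $\sum_Ie(f(n))\ll1/\delta$. If $|I|\le N$, $N\ge 1$ and $|f''|\asymp\Lambda$ on $I$, the sum is $\ll N\Lambda^{1/2}+\Lambda^{-1/2}$.

**(T2) Van der Corput's transformation.** Suppose that on $I\subset[N,2N]$ we have $-f''\asymp YN^{-2}$, $f'''\ll YN^{-3}$ and $f^{(4)}\ll YN^{-4}$. Define $t_\nu$ by $f'(t_\nu)=\nu$. Then
$$\sum_Ie(f(n))=\sum_{\nu\in f'(I)}\frac{e(f(t_\nu)-\nu t_\nu-1/8)}{|f''(t_\nu)|^{1/2}}+O\big(\log(2+Y/N)+NY^{-1/2}\big).$$

**(T3) Exponent pairs.** A pair with $0\le\kappa\le\frac12\le\lambda\le1$ is an exponent pair if, for all $\varepsilon,\sigma>0$, there are $\delta>0$ and $P$ such that
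$$\sum_Ie\big(Y\Phi(n/N)\big)\ll Y^\varepsilon(Y/N)^\kappa N^\lambda$$
whenever $Y\ge N\ge1$, $I\subset[N,2N]$ and $\|\Phi'(u)-u^{-\sigma}\|_{C^P[1,2]}\le\delta$.

**(T4) Vinogradov's mean value theorem** ([K, Ch. VI]; see also [F, §1]). Let $J_{s,r}(U)$ count the solutions in $\{1,\dots,U\}$ of
$$a_1^i+\dots+a_s^i=b_1^i+\dots+b_s^i\qquad(1\le i\le r).$$
For each $\eta>0$ there are $A\in\mathbb N$ and $C$ such that, for all $r\ge2$, $U\ge1$ and $s=Ar^2$,
$$J_{s,r}(U)\le r^{Cr^3}U^{2s-r(r+1)/2+\eta r^2}.$$

Finally, $\widehat G(\xi)$ is the Fourier transform of the $d$-dimensional ball at $(\xi,0)$, namely $(\rho/|\xi|)^{d/2}J_{d/2}(2\pi\rho|\xi|)$. The Bessel asymptotics give, for $|\xi|\ge1$,
$$\widehat G(\xi)=\rho^{(d-1)/2}|\xi|^{-(d+1)/2}\operatorname{Re}\big(\psi(\rho|\xi|)\,e(\rho|\xi|)\big),\tag{1}$$
where $\psi(z)=\psi_0+O(1/z)$, $\psi'(z)\ll z^{-2}$ and $\psi_0=\pi^{-1}e(-(d+1)/8)$. The function $R(\rho,\cdot)$ has mean zero, and its Fourier coefficient at $m\ne0$ is $\widehat G(m)$.

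## 3. Reduction to exponential sums

For $M\ge1$ define
$$\Theta_M(\alpha)=\sup_{y,z\in\mathbb R}\Big|\sum_{n\in\mathbb Z}e^{-\pi(n-z)^2/M^2}e(\alpha n^2+yn)\Big|,$$
$$\mathfrak M(Q)=\{\alpha\in\mathbb T:\ \|q\alpha\|\le Q/M^2\text{ for some integer }1\le q\le Q\}.$$
By Dirichlet's theorem, $\mathfrak M(Q)=\mathbb T$ for $Q\ge M$. So the sets $E_Q=\mathfrak M(Q)\setminus\mathfrak M(Q/2)$, for $Q=1,2,4,\ldots$ with $Q<2M$, partition $\mathbb T$.

**Lemma 3.** We have $|E_Q|\le2Q^2/M^2$, and $\Theta_M\ll MQ^{-1/2}$ on $E_Q$. Consequently
$$\int_{\mathbb T}\Theta_M^k\ll A_k(M):=\begin{cases}M^{k/2},&k=2,3,\\ M^2\log 2M,&k=4,\\ M^{k-2},&k\ge5.\end{cases}$$

*Proof.* The measure bound is immediate. Write $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le M$ and $|\beta|\le1/(qM)$. Put $g(t)=e^{-\pi(t-z)^2/M^2}e(\beta t^2+yt)$ and $D=|1-2iM^2\beta|$. For some real $\xi_0$,
$$|\widehat g(\xi)|=MD^{-1/2}\exp\big(-\pi M^2(\xi-\xi_0)^2/D^2\big).$$
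Poisson summation gives
$$\sum_ng(n)e(an^2/q)=\frac1q\sum_{\nu\in\mathbb Z}\widehat g(\nu/q)\sum_{b\bmod q}e\Big(\frac{ab^2+\nu b}q\Big).$$
The Gauss sums have modulus at most $\sqrt{2q}$, and $qD\ll M$. Hence $\Theta_M(\alpha)\ll M(qD)^{-1/2}$.

If $\alpha\notin\mathfrak M(Q/2)$, then $q>Q/2$ or $qM^2|\beta|>Q/2$, so $qD\gg Q$. This proves the pointwise bound. Finally, $\int\Theta_M^k\ll M^{k-2}\sum_QQ^{2-k/2}$. ∎

Let $I$ range over the subintervals of $[M^2,2M^2]$, and put
$$T(M)=\sup_{I,x}\Big|\sum_{m\in\mathbb Z^k,\ |m|^2\in I}e(\rho|m|+m\cdot x)\Big|.$$
All sums over $M$ below run over $M=2^{i/2}\le\rho$ with $i=0,1,2,\dots$.

**Lemma 4.** We have
$$R^*(\rho)\ll\rho^{(d-1)/2}\sum_MM^{-(d+1)/2}\,T(M)+A_k(\rho).$$

*Proof.* We first show that, uniformly in $x$ and $0\le X\le4\rho^2$,
$$\#\{\gamma\in\mathbb Z^k:\ \big||\gamma-x|^2-X\big|\le1\}\ll A_k(\rho).\tag{2}$$
Let $K(u)=(\sin(\pi u/2)/(\pi u/2))^2$. Its Fourier transform is bounded and supported in $[-\frac12,\frac12]$. By Fourier inversion, the count is
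$$\ll\sum_\gamma e^{-\pi|\gamma-x|^2/\rho^2}K(|\gamma-x|^2-X)\ll\int_{\mathbb T}\Theta_\rho^k .$$
Lemma 3 now gives (2).

Let $\phi$ be a radial Schwartz function such that $\widehat\phi$ is supported in the unit ball and equals $1$ near $0$. Put $\phi_\rho(y)=\rho^k\phi(\rho y)$. We claim that, for every $A$,
$$|G(y)-G*\phi_\rho(y)|\ll_A(1+u)^{-A},\qquad u=\rho\,\big||y|-\rho\big|.\tag{3}$$
Write $G*\phi_\rho(y)=\int G(y-z/\rho)\phi(z)\,dz$. We always have $G(y-z/\rho)\ll(1+u+|z|)^{l/2}$, which proves (3) for $u\le1$.

Now let $u>1$. On $|z|\le u/2$, the function $z\mapsto G(y-z/\rho)$ either vanishes or equals $\omega_lp(z)^{l/2}$. Here $p$ is quadratic, $p\asymp u$, $\nabla p\ll1$ and $\nabla^2p\ll\rho^{-2}\le1/u$. So the derivatives of order $i$ of this function are $O(u^{l/2-i})$ there.

For an integer $B>l/2$, the function therefore differs from its Taylor polynomial of degree $B-1$ at $0$ by $O(u^{l/2-B}|z|^B)$. The same bound holds for $|z|>u/2$, by estimating the function and the polynomial separately. Since $\int\phi=1$ and all higher moments of $\phi$ vanish, (3) follows.

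Sum (3) over $y=x-\gamma$. For $|y|\le2\rho$ we have $u\asymp\big||y|^2-\rho^2\big|$, so (2) applies. The terms with $|y|>2\rho$ contribute $O(1)$. Poisson summation for $G*\phi_\rho$ then gives
$$R(\rho,x)=\sum_{m\ne0}\widehat\phi(m/\rho)\,\widehat G(m)\,e(m\cdot x)+O(A_k(\rho)).$$
Insert (1), and sum by parts in $|m|^2$ on each range $M^2\le|m|^2<2M^2$. ∎

Next put
$$F_I(\alpha)=\sum_{n\in I}e(\rho\sqrt n-\alpha n),\qquad F^*(M)=\sup_{I,\alpha}|F_I(\alpha)|.$$
By orthogonality,
$$\sum_{|m|^2\in I}e^{-\pi|m|^2/M^2}e(\rho|m|+m\cdot x)=\int_{\mathbb T}F_I(\alpha)\prod_{i=1}^k\Big(\sum_ne^{-\pi n^2/M^2}e(\alpha n^2+x_in)\Big)d\alpha.$$
Removing the Gaussian weight on the left by partial summation, we obtain
$$T(M)\ll\sup_I\int_{\mathbb T}\Theta_M^k\,|F_I|\ll A_k(M)F^*(M).\tag{4}$$
The centre $x$ no longer appears. Since $d=2k-j$, Lemma 4 gives, for $k\ge5$,
$$R^*(\rho)\ll\rho^{k-(j+1)/2}\sum_MM^{(j-5)/2}F^*(M)+\rho^{k-2}.\tag{5}$$
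For $k=4$ the same holds with an extra factor $\log\rho$.

## 4. Proof of Theorem 1(e), (b) and (c)

**Part (e).** The second derivative test with $\Lambda=\rho/M^3$ gives
$$F^*(M)\ll(\rho M)^{1/2}\qquad(M\le\rho).\tag{6}$$
For $j\ge5$ the sum in (5) is therefore $O(\rho^{(j-3)/2})$, and $R^*\ll\rho^{k-2}$. ∎

**Part (b).** We may assume $|\alpha|\le\frac12$. The phase of $F_I$ is $Y\Phi(n/M^2)$, with $Y=\rho M/2$ and $\Phi'(u)=u^{-1/2}-2\alpha M/\rho$. If $M\le c\rho$ for a small constant $c$, then (T3) gives
$$F^*(M)\ll\rho^{\kappa+\varepsilon}M^{2\lambda-\kappa}.$$
For $c\rho<M\le\rho$ the same bound follows from (6), since $\lambda\ge\frac12$. By hypothesis, each of the $O(\log\rho)$ terms of the sum in (5) is then $O(\rho^{\kappa+\varepsilon})$. Since $k-2\le k-(j+1)/2=(d-1)/2$, part (b) follows. ∎

**Part (c).** Here $k=3$ and $d=4$. The second inequality in (4) is too wasteful, so we estimate $F=F_I$ in mean square on each $E_Q$.

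Put $\theta=\kappa/(2+4\kappa)$. By Lemma 4 it suffices to prove
$$T(M)\ll M^{5/2}\rho^{\theta+\varepsilon}\qquad(M\le\rho).\tag{7}$$
For $M\le\rho^{2\theta}$ this follows from $T(M)\ll M^3$. Otherwise let $H$ be the largest power of $2$ not exceeding $M\rho^{-2\theta}$. By Lemma 3 and Cauchy–Schwarz,
$$\int_{E_Q}\Theta_M^3|F|\ll M^2Q^{-1/2}\Big(\int_{\mathfrak M(Q)}|F|^2\Big)^{1/2}.\tag{8}$$
Parseval gives $\int_{\mathbb T}|F|^2\ll M^2$. So the values $Q>H$ contribute $O(M^3H^{-1/2})=O(M^{5/2}\rho^\theta)$ in total.

Let $q\le Q\le H$ and $\beta\in\mathbb R$. Put $z_n=1_I(n)e(\rho\sqrt n-\beta n)$ and
$$C(y)=\sum_{n,\,n+y\in I}e\big(\rho\sqrt n-\rho\sqrt{n+y}\big).$$
Then
$$\sum_{a\bmod q}|F(a/q+\beta)|^2=q\sum_{b\bmod q}\Big|\frac1H\sum_{n\equiv b\ (q)}\ \sum_{h=1}^Hz_{n+qh}\Big|^2.$$
Since $qH\le M^2$, only $O(M^2/q)$ values of $n$ contribute in each residue class. Cauchy–Schwarz gives
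$$\sum_{a\bmod q}|F(a/q+\beta)|^2\ll\frac{M^2}{H^2}\sum_n\Big|\sum_{h=1}^Hz_{n+qh}\Big|^2\ll\frac{M^2}H\sum_{0\le h<H}|C(qh)|.\tag{9}$$

We have $C(0)\ll M^2$. For $1\le y\le H^2=o(M^2)$, the phase of $C(y)$ has derivative $\frac14\rho y\,n^{-3/2}(1+o(1))$, with the corresponding asymptotics for higher derivatives. Hence
$$C(y)\ll\rho^\varepsilon(\rho y/M^3)^\kappa M^{2\lambda}+M^3/(\rho y).$$
To see this, use (T3) with $\sigma=3/2$ if $\rho y/M^3\ge4$, the first derivative test if $\rho y/M^3\le1$, and the second derivative test in between.

The last term is at most $M^2/y$. Since $\kappa(1-4\theta)=2\theta$ and $2\lambda-\kappa\le1$, we obtain
$$\frac1H\sum_{0\le h<H}|C(qh)|\ll\rho^\varepsilon\Big(\frac{M^2}H+\rho^{\kappa(1-4\theta)}M^{2\lambda-\kappa}\Big)\ll M\rho^{2\theta+\varepsilon}.$$
Integrate (9) over $|\beta|\le Q/(qM^2)$ and sum over $q\le Q$. This gives
$$\int_{\mathfrak M(Q)}|F|^2\ll QM\rho^{2\theta+2\varepsilon}.$$
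So (8) is $O(M^{5/2}\rho^{\theta+\varepsilon})$ for each $Q\le H$. Summing over $Q$ and using (4) proves (7), after renaming $\varepsilon$. ∎

## 5. Proof of Theorem 1(a) and (d)

We need a form of the Vinogradov–Korobov estimate whose hypotheses concern Taylor coefficients at a single point. The proof is the classical bilinear argument.

**Lemma 5.** Let $L\ge2$, $\tau\ge1$ and $U=\lfloor L^{2/5}\rfloor$. Let $P(t)=\sum_{i\ge0}\alpha_it^i$ have real coefficients with
$$|\alpha_i|\le2L^{\tau-i}\quad(i\ge2),\qquad|\alpha_i|\ge\tfrac12L^{\tau-i-i/30}\quad(2\tau\le i\le3\tau).$$
Then, with an absolute $c>0$ and an absolute implied constant,
$$U^{-2}\sum_{a,b=1}^Ue(P(ab))\ll L^{-c/\tau^2}.$$

*Proof.* We may assume that $L$ exceeds a large absolute constant. Let $r=\lceil6\tau\rceil\le7\tau$. The terms with $i>r$ contribute $O(L^{-1/5})$ to $P(ab)$, so it suffices to bound
$$V=\sum_{a,b=1}^Ue\Big(\sum_{i=1}^r\alpha_ia^ib^i\Big).$$

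Take $s=Ar^2$ from (T4) with $\eta=1/1600$. Write $J=J_{s,r}(U)$ and $Y_i=sU^i$. Let $\nu(\mu)$ count the tuples $(b_1,\dots,b_s)$ with $b_1^i+\dots+b_s^i=\mu_i$ for all $i\le r$. Then $\sum\nu=U^s$ and $\sum\nu^2=J$. By Hölder's inequality, there are $\epsilon_a$ of modulus $1$ such that
$$|V|^s\le U^{s-1}\sum_\mu\nu(\mu)|g(\mu)|,\qquad g(\mu)=\sum_a\epsilon_a\,e\Big(\sum_i\alpha_i\mu_ia^i\Big),$$
where $1\le\mu_i\le Y_i$. A second application gives
$$\Big(\sum\nu|g|\Big)^{2s}\le\Big(\sum\nu\Big)^{2s-2}\Big(\sum\nu^2\Big)\sum|g|^{2s}.$$
Expand $|g|^{2s}$ and sum over $\mu$. Each vector of differences of power sums occurs at most $J$ times. Hence
$$|V|^{2s^2}\le U^{4s^2-4s}J^2\prod_{i=1}^rS_i,\qquad S_i=\sum_{|n|<Y_i}\min\big(Y_i,\|n\alpha_i\|^{-1}\big).$$

Trivially $S_i\le2Y_i^2$. For $2\tau\le i\le3\tau$ we have $\frac12L^{-7i/10}\le|\alpha_i|\le2L^{-i/2}$. Splitting the range of $n$ into blocks of length about $1/(2|\alpha_i|)$ gives
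$$S_i\ll(Y_i|\alpha_i|+1)\big(Y_i+|\alpha_i|^{-1}\log2Y_i\big)\ll Y_i^2\,4^iL^{-i/10}\,i\log L.$$
So $S_i\le2Y_i^2L^{-i/20}$ for these $i$, and there are at least $\tau/2$ of them. By (T4),
$$(|V|/U^2)^{2s^2}\le r^{2Cr^3}(2s^2)^r\,U^{2\eta r^2}L^{-\tau^2/20}\le r^{2Cr^3}(2s^2)^rL^{-\tau^2/40}.$$
Since $s^2\asymp r^4\asymp\tau^4$, taking the $2s^2$-th root proves the lemma. ∎

Put $\Delta(L)=\exp(-c'(\log L)^3/(\log\rho)^2)$, with $c'>0$ small. Comparison with an integral shows that, as $L\ge2$ runs over a geometric progression of ratio $\sqrt2$,
$$\sum_L\Delta(L)\ll(\log\rho)^{2/3}.\tag{10}$$

**Part (a).** Here $(d+1)/2=k$ and $A_k(\rho)\ll\rho^{(d-1)/2}$. By Lemma 4 we must show
$$\sum_MM^{-k}T(M)\ll(\log\rho)^{2/3}.$$
The bound $T(M)\ll M^k$ handles $\log M\le(\log\rho)^{2/3}$. For larger $M$, take $L=M$ and define $\tau$ by $M^\tau=\rho M$. Then $2\le\tau\le2\log\rho/\log M$.

In the sum defining $T(M)$, replace $m$ by $m+ab\,\mathbf e_1$ in the summand, and average over $1\le a,b\le U$. Each line parallel to $\mathbf e_1$ meets the shell $\{|m|^2\in I\}$ in at most two intervals. So this changes the sum by $O(M^{k-1}U^2)=O(M^{k-1/5})$.

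Fix $m$ and put $P(t)=\rho|m+t\mathbf e_1|+(m+t\mathbf e_1)\cdot x$. For $i\ge2$ its Taylor coefficients are
$$\alpha_i=\rho|m|^{1-i}C_i(m_1/|m|),\qquad\text{where }\ \sqrt{1+2uz+z^2}=\sum_iC_i(u)z^i.$$
Cauchy's inequality on the unit disc gives $|C_i(u)|\le2$ for $-1\le u\le 1$. So the upper bounds required in Lemma 5 hold.

The polynomial $C_i$ has degree $i$, and its leading coefficient $2^i\binom{1/2}i$ has modulus at least $\frac12$. Call $m$ *good* if $m_1/|m|$ is at distance at least $2M^{-1/30}$ from every complex zero of every $C_i$ with $2\tau\le i\le3\tau$. For good $m$ and these $i$,
$$|\alpha_i|\ge\rho(2M)^{1-i}\cdot\tfrac12(2M^{-1/30})^i=M^{\tau-i-i/30}.$$
So Lemma 5 applies to every good $m$.

For the remaining $m$, the angle between $m$ and $\mathbf e_1$ lies in one of $O(\tau^2)$ intervals of length $O(M^{-1/60})$. By volume comparison there are $O(\tau^2M^{k-1/60})$ such points. Thus
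$$M^{-k}T(M)\ll\Delta(M)+(\log\rho)^2M^{-1/60}.$$
The second term has bounded sum over $\log M>(\log\rho)^{2/3}$, and (10) finishes the proof. ∎

**Part (d).** Here $k\ge5$. By (5) it suffices to show
$$\sum_M(\rho M)^{-1/2}F^*(M)\ll(\log\rho)^{2/3}.$$
Put $L=\rho/(4M)$. The $O(1)$ terms with $L<2^{30}$ are handled by (6).

For the other terms, apply (T2) to $f(t)=\rho\sqrt t-\alpha t$. The new phase is $\rho^2/(4(\nu+\alpha))$, with $\nu+\alpha\in[L,2L]$. The amplitude is monotone and of size $(\rho M)^{1/2}/L$. Therefore
$$F^*(M)\ll\frac{(\rho M)^{1/2}}L\Big(1+\sup_{\alpha,\ I'\subset[L,2L]}\Big|\sum_{\nu+\alpha\in I'}e\Big(\frac{\rho^2}{4(\nu+\alpha)}\Big)\Big|\Big)+\log\rho.$$

Replace $\nu$ by $\nu+ab$ in the summand and average, at a cost of $O(L^{4/5})$. Define $\tau$ by $L^\tau=\rho^2/(4L)=\rho M$, so that $1\le\tau\le2\log\rho/\log L$. The Taylor coefficients of $P(t)=\rho^2/(4(\nu+\alpha+t))$ satisfy
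$$2^{-i-1}L^{\tau-i}\le|\alpha_i|\le L^{\tau-i}.$$
Lemma 5 applies because $L\ge2^{30}$. It gives $F^*(M)\ll(\rho M)^{1/2}\Delta(L)+\log\rho$, and (10) finishes the proof. ∎

## 6. Proof of Theorem 2(a)

We test $R$ against a kernel that resonates with exactly one of the two exponentials $e(\pm\rho|m|)$ in (1).

Let $Q$ be a large fixed power of $2$, and put $\eta=1/(10Q)$. In this section implied constants depend on $Q$ only where indicated. Fix $w_0\in C_c^\infty(-1,1)$ with $w_0(0)=1$, and put
$$w(t)=w_0\big((t-4)/\eta\big),\qquad\Psi(\xi)=|\xi|^{(d+1)/2}e^{-\pi|\xi|^2}w(|\xi|^2),$$
$$Z=\sum_m\Psi(m/\rho)\,e(-|m|^2/4)\,\widehat G(m).$$

The function $e(-|m|^2/4)$ has period $2$ in each coordinate. It is therefore a fixed linear combination of the characters $e(m\cdot x)$ with $x\in\{0,\frac12\}^k$. So $Z$ is a fixed linear combination of values of the convolution of $R(\rho,\cdot)$ with $\rho^k\check\Psi(\rho\,\cdot)$. Hence
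$$|Z|\ll_QR^*(\rho).\tag{11}$$

By (1) and orthogonality,
$$Z=\frac{\psi_0Z_++\overline{\psi_0}Z_-}{2\rho}+O(\rho^{k-3}),\qquad Z_\pm=\int_{\mathbb T}\vartheta(\alpha)^kF_\pm(\alpha)\,d\alpha,$$
where
$$\vartheta(\alpha)=\sum_ne^{-\pi n^2/\rho^2}e(\alpha n^2),\qquad F_\pm(\alpha)=\sum_nw(n/\rho^2)\,e\big(\pm\rho\sqrt n-n/4-\alpha n\big).$$

The total variation of $w$ does not depend on $Q$, so the second derivative test gives $F_\pm\ll\rho$. By Lemma 3 with $M=\rho$, and since $k\ge5$, the complement of $\mathfrak M(Q)$ contributes $O(Q^{-1/2}\rho^{k-1})$ to $Z_\pm$.

Put $\alpha_+=0$ and $\alpha_-=\frac12$. On the support of the sum, $|\rho/(2\sqrt n)-\frac14|\le\eta/2$. So the first derivative test gives $F_\pm(\alpha)\ll_Q1$ for $\|\alpha-\alpha_\pm\|>\eta$. These $\alpha$ contribute $O_Q(\rho^{k-2})$.

Every fraction with denominator at most $Q$, other than $\alpha_\pm$, is at distance at least $5\eta$ from $\alpha_\pm$. For large $\rho$, the remaining part of $\mathfrak M(Q)$ therefore consists of the points $\alpha_\pm+v/\rho^2$, with $|v|\le Q$ for the sign $+$ and $|v|\le Q/2$ for the sign $-$.

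For $|v|\le Q$, Poisson summation gives
$$\vartheta(v/\rho^2)=\rho(1-2iv)^{-1/2}+O_Q(1),\qquad\vartheta(\tfrac12+v/\rho^2)=O_Q(1).$$
Poisson summation and stationary phase at $t=4$ give
$$F_+(v/\rho^2)=\rho^2\!\int w(t)e(-vt)\,e\big(\rho^2(\sqrt t-t/4)\big)\,dt+O_Q(1)=\sqrt{32}\,\rho\,e\big(\rho^2-\tfrac18-4v\big)+O_Q(1).$$
Moreover,
$$(1-2iv)^{-k/2}=\frac{\pi^{k/2}}{\Gamma(k/2)}\int_0^\infty t^{k/2-1}e^{-\pi t}e(vt)\,dt.$$
By Fourier inversion at $t=4$,
$$\int_{-Q}^Q(1-2iv)^{-k/2}e(-4v)\,dv=c_k+O(Q^{-1/2}),\qquad c_k>0.$$

Altogether,
$$|Z_+|=\big(\sqrt{32}\,c_k+O(Q^{-1/2})\big)\rho^{k-1}+O_Q(\rho^{k-2}),\qquad Z_-=O(Q^{-1/2}\rho^{k-1})+O_Q(\rho^{k-2}).$$
Fix $Q$ large enough. Then $|Z|\gg\rho^{k-2}$ for all large $\rho$, and (11) proves the claim. ∎

## 7. Proof of Theorem 2(b)

As in [PS] and [LP], it suffices to find one large Fourier coefficient. The new ingredient is the following Diophantine statement.

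**Proposition 6.** Let $v,w$ be linearly independent vectors in a Euclidean space. For every sufficiently large real $t$ there is $m\in\mathbb Zv+\mathbb Zw$ with
$$|m|\ll(\log t)^4,\qquad\big\|\,t|m|\,\big\|\gg(\log t)^{-2}.$$
The constants depend only on $v$ and $w$.

The proof combines a pigeonhole argument of Prouhet–Tarry–Escott type with the familiar use of Markov's inequality to control a polynomial by its values on a grid. Markov's inequality states that a polynomial $P$ of degree at most $r$ satisfies $\max_J|P'|\le2r^2|J|^{-1}\max_J|P|$ on any compact interval $J$.

*Proof.* There is a non-real $\zeta$ such that $|uv+pw|^2=|v|^2(u-p\zeta)(u-p\bar\zeta)$ for all real $u,p$. Put
$$\ell=\tfrac14|\operatorname{Im}\zeta|,\qquad r=\lceil2\log_2t\rceil,\qquad L=3r^2,\qquad h=\lceil4/\ell\rceil r^2,\qquad u_0=\lceil2|\zeta|L\rceil.$$

*Step 1: coefficients with small moments.* To each subset $E\subset\{0,\dots,L-1\}$ attach the vector
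$$\Big(\sum_{p\in E}(p/L)^s\Big)_{0\le s<r}\in[0,L]^r.$$
For large $r$ we have $(4^rL+1)^r<2^L$. So two distinct subsets have vectors within $4^{-r}$ of each other in every coordinate.

Subtract their indicator functions, and translate so that the first nonzero entry has index $0$. By the binomial theorem, the translation increases the moment bounds by a factor at most $2^r$. We obtain $c_0,\dots,c_{L-1}\in\{0,\pm1\}$ with $c_0\ne0$ and
$$\Big|\sum_pc_p(p/L)^s\Big|\le2^{-r}\qquad(0\le s<r).\tag{12}$$
In particular, $\sum_pc_p=0$.

*Step 2: an auxiliary function.* For $u\ge0$ define
$$g(u)=th\sum_pc_p\,|uv+pw|.$$
It has three properties.

(i) *It is small on $[u_0,u_0+\ell]$.* There $|uv+pw|=|v|u\sum_sa_s(p/u)^s$, where the $a_s$ are the Taylor coefficients of $((1-\zeta z)(1-\bar\zeta z))^{1/2}$. Cauchy's inequality gives $|a_s|\le2|\zeta|^s$. Use (12) for $s<r$, and the trivial moment bound $L$ for $s\ge r$. This gives $g(u)\ll thL^22^{-r}=o(1)$. So $|g|\le\frac1{20}$ on this interval.

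(ii) *It is locally close to a polynomial.* The term $p=0$ is linear in $u$, so $g$ extends holomorphically to the strip $|\operatorname{Im}u|<4\ell$. There it is $O(thL(L+|u|))$. Let $0\le u_1\le u_0$, and let $P$ be the Taylor polynomial of $g$ of degree $r$ at $u_1$. Cauchy's inequality on the circle of radius $2\ell$ gives $|g-P|\ll thL^22^{-r}$ on $[u_1,u_1+\ell]$. So $|g-P|\le\frac1{20}$ there.

(iii) *Its derivative at $0$ is large.* Since $\sum_{p\ge1}c_p=-c_0$,
$$g'(0)=th\,c_0\Big(|v|-\frac{v\cdot w}{|w|}\Big).$$
The bracket is nonzero because $v$ and $w$ are independent. So $|g'(0)|\gg tr^2$.

*Step 3: propagation of smallness.* Suppose, for a contradiction, that
$$\big\|\,t|nv+phw|\,\big\|\le\frac1{20L}\quad\text{for all integers }0\le n\le h(u_0+\ell),\ \ 0\le p<L.\tag{13}$$
Since $g(n/h)=\sum_pc_p\,t|nv+phw|$, we then have $\|g(n/h)\|\le\frac1{20}$ for these $n$.

We show by downward induction that in fact $|g(n/h)|\le\frac1{20}$. For $n\ge hu_0$ this is (i). Let $0\le n<hu_0$, and assume the bound for all larger $n$ in the range. Let $P$ be the polynomial from (ii) on $J=[n/h,\,n/h+\ell]$, and put $B=\max_J|P|$.

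Every point of $J$ is within $1/h$ of a point $n'/h\in J$ with $n'>n$, and $|P(n'/h)|\le\frac1{10}$. By Markov's inequality,
$$B\le\frac1{10}+\frac{2r^2B}{\ell h}\le\frac1{10}+\frac B2.$$
So $B\le\frac15$, and $|g(n/h)|\le\frac14$. The integer nearest to $g(n/h)$ is therefore $0$, which gives $|g(n/h)|\le\frac1{20}$. This completes the induction.

At $n=0$, the bound $B\le\frac15$ and Markov's inequality give $|g'(0)|=|P'(0)|\ll r^2$. For large $t$ this contradicts (iii).

So (13) fails for some $m=nv+phw$. This vector satisfies $|m|\ll hL\ll(\log t)^4$ and $\|t|m|\|>1/(20L)\gg(\log t)^{-2}$. ∎

**Proof of Theorem 2(b).** For $d\equiv1\pmod4$, formula (1) reads
$$|\widehat G(m)|=\pi^{-1}\rho^{(d-1)/2}|m|^{-(d+1)/2}\big(|\sin(2\pi\rho|m|)|+O(1/\rho)\big).\tag{14}$$
Apply Proposition 6 with $t=2\rho$, $v=\mathbf e_1$ and $w=\mathbf e_2$. The resulting $m$ is nonzero, and $|\sin(2\pi\rho|m|)|\ge2\|t|m|\|$. Hence
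$$\int_{\mathbb T^k}|R(\rho,x)|\,dx\ge|\widehat G(m)|\gg\rho^{(d-1)/2}(\log\rho)^{-2(d+1)-2}.$$
For a general lattice, take $v$ and $w$ to be independent vectors of the dual lattice. ∎

**A power of $\log\rho$ must be lost.** We recall the argument of [PS], which works for all $l$. Let $Y$ be a large integer. Dirichlet's theorem gives an integer $1\le q\le Y^{2Y^2}$ with $\|q\sqrt n\|\le Y^{-2}$ for all $n\le Y^2$.

Take $\rho=Yq$, so that $\log\rho\ll Y^{5/2}$. The last factor in (14) is then $O(1/Y)$ for $0<|m|\le Y$. By Parseval,
$$\|R(\rho,\cdot)\|_{L^2(\mathbb T^k)}\ll\rho^{(d-1)/2}Y^{-1/2}\ll\rho^{(d-1)/2}(\log\rho)^{-1/5}$$
along this sequence of radii. So Theorem 2(b) is optimal apart from the exponent of the logarithm.
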